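\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spe}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}

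\title{Multigraded linear series and affine charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a small finite subgroup $G\subset\GL(2,\kk)$, a theorem of Craw, Ito and Karmazyn presents each partial resolution of $\mathbb{A}^2_\kk/G$ dominated by the minimal resolution as a fine moduli space of cyclic modules over a corner of the reconstruction algebra. We give a short proof by computing the coordinate rings of sufficiently general affine charts of the moduli space. The computation rests on two short exact sequences, and it requires no derived categories, tilting theory or recollement. It treats all the partial resolutions at once and determines the scheme structure of the moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A resolution of a singularity can often be recovered from a noncommutative algebra as a moduli space of modules. Mapping the resolution to the moduli space is usually easy, and the work lies in showing that the moduli space has no further points and no nilpotents. Craw--Ito--Karmazyn~\cite{CIK} study this problem for partial resolutions of quotient surface singularities by homological methods. Our aim is to prove their theorem by a direct calculation of the functions on the moduli space.

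\subsection*{Multigraded linear series}
Suppose that $Y$ is projective over an affine scheme of finite type over $\kk$, and that $E=E_0\oplus\dots\oplus E_n$ is a sum of globally generated vector bundles with $E_0=\cO_Y$. Each fibre of $E$ is a module over $A:=\End_Y(E)$ generated by the fibre of $E_0$. Following \cite{CIK}, the fine moduli space $\cM(E)$ of all such $0$-generated modules with dimension vector $(\rk E_i)$ is called the \emph{multigraded linear series} of $E$. The family $E$ is classified by the \emph{universal morphism}
\[
f\colon Y\longrightarrow\cM(E).
\]
The construction of $f$ and a description of its image form the first of the two main results of \cite{CIK}. We read off both from the Pl\"ucker embedding in Corollary~\ref{cor:image}. The linear system that appears there may be incomplete, and Example~\ref{exa:genus2} shows that \cite[Theorem~1.1]{CIK} has to be understood in this way.

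\subsection*{The Special McKay correspondence}
The second and deeper result identifies $\cM(E)$ itself. Take $Y$ to be the minimal resolution of $\mathbb{A}^2_\kk/G$, where $G\subset\GL(2,\kk)$ is finite and contains no pseudo-reflections. As the $G$-Hilbert scheme, $Y$ carries a tautological bundle $E_\rho$ for each irreducible representation $\rho$, and $\rho$ is \emph{special} if $H^1(Y,E_\rho^\vee)=0$. Write $\Spe(G)$ for the set of special representations, which includes the trivial representation $\rho_0$. For $\rho_0\in C\subseteq\Spe(G)$, put
\[
E_C:=\bigoplus_{\rho\in C}E_\rho.
\]
The algebra $\End_Y(E_C)$ is a corner of Wemyss's reconstruction algebra $\End_Y(E_{\Spe(G)})$ \cite{WemGL2}.

\begin{theorem}[{\cite[Theorem~1.2]{CIK}}]
\label{thm:main}
For $G$ and $Y$ as above:
\begin{enumerate}
\item[\one] the universal morphism $Y\to\cM(E_{\Spe(G)})$ is an isomorphism of schemes; and
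\item[\two] if $Y\to\mathbb{A}^2_\kk/G$ factors through a partial resolution $Y'$, then $Y'\cong\cM(E_C)$ as schemes for some subset $C\subseteq\Spe(G)$ containing $\rho_0$.
\end{enumerate}
\end{theorem}

Part \one\ is due to Wemyss~\cite{WemA} and Craw~\cite{Craw} for cyclic groups, and to Karmazyn~\cite{Kar} in general. We know of two earlier approaches that cover all $G$, and both pass through derived categories. In \cite{CIK}, a recollement gives a criterion for a closed point to lie in the image of $f$. The criterion is checked for \one\ using a semiorthogonal decomposition of Ishii--Ueda~\cite{IU} and a numerical Grothendieck group. It is then checked for \two\ using the tilting equivalence of Van den Bergh~\cite{VdB}, Serre duality and the intersection theorem in the form given by Bridgeland--Maciocia~\cite{BM}. Karmazyn instead compares moduli functors under the tilting equivalence by means of perverse coherent sheaves. As noted in \cite{CIK}, his results combine with \cite[Theorem~4.6]{KIWY} to give a complete local version of \two.

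A closely related theorem of Gustavsen--Ile~\cite[Theorem~4.3]{GI} realises $Y'$ as the blow-up in a reflexive module. In our terms, it describes the component of $\cM(E_C)$ that dominates $\mathbb{A}^2_\kk/G$. None of these results is used below.

\subsection*{Main tools}
We deduce Theorem~\ref{thm:main} from a statement in which no group appears.

\begin{theorem}
\label{thm:stein}
Let $Y$ be an integral surface that is projective and birational over the affine variety $\Spec\Gamma(\cO_Y)$. Let $E=\cO_Y\oplus E_1\oplus\dots\oplus E_n$ be a globally generated vector bundle with $H^1(Y,E^\vee)=0$. Then the natural map $\cO_{\cM(E)}\to f_*\cO_Y$ is an isomorphism.
\end{theorem}

The idea is as follows. A choice of $\rk E$ general sections of $E$ determines an affine chart of $\cM(E)$, whose preimage in $Y$ is the complement of an affine curve $D$. The universal module $N$ on this chart receives an $A$-linear map from $\Gamma(Y,E)$. We show that this map extends uniquely to sections with poles along $D$. By uniqueness, each function on $Y\setminus D$ multiplies the extension by a function on the chart, and this rule is inverse to $f^*$.

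The ingredients have well-known sources. Grassmannians of quotients of a projective module are used as moduli spaces by Huisgen-Zimmermann~\cite{HZ} and Reineke~\cite{Rei}. The degeneracy curve $D$ goes back to Artin--Verdier~\cite{AV}. The extension argument is of a kind familiar from the perpendicular categories of Geigle--Lenzing~\cite{GL} and from Schofield's universal localisation~\cite{Sch}, which Adriaenssens--Le Bruyn~\cite{AL} apply to charts of quiver moduli. What we add is the observation that, because $D$ is affine, a single projective resolution of length one controls poles of every order.

Apart from standard algebraic geometry, we quote only the results of Ishii and Wunram that set up the Special McKay correspondence. They are stated in Section~\ref{sec:McKay}.

\subsection*{Notation}
The field $\kk$ is algebraically closed. It has characteristic zero in Theorem~\ref{thm:main} and Section~\ref{sec:McKay}, and is arbitrary elsewhere. Endomorphisms are multiplied by composition, and modules are left modules that need not be finitely generated. A \emph{partial resolution} of a normal surface is a normal variety with a proper birational morphism to that surface.

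\section{Multigraded linear series and Grassmannians}
\label{sec:grass}
In this section we embed $\cM(E)$ in a Grassmannian and describe the resulting affine charts.

Let $Y$ be projective over an affine $\kk$-scheme of finite type, and set $R:=\Gamma(\cO_Y)$ and $X:=\Spec R$. Let $E=\bigoplus_{0\leq i\leq n}E_i$ be a globally generated vector bundle with $E_0=\cO_Y$, and write $v_i:=\rk E_i$ and $r:=\rk E$. The algebra $A=\End_Y(E)$ contains $R$ in its centre, and it contains the projections $e_i$ onto the summands $E_i$. The projective $A$-module
\[
P:=Ae_0=\Gamma(Y,E)
\]
is finitely generated over $R$ and satisfies $e_0P=R$.

A \emph{family} on a $\kk$-scheme $S$ is a vector bundle $N$ with a $\kk$-algebra homomorphism $A\to\End(N)$ and a trivialisation $e_0N=\cO_S$, such that $e_iN$ has rank $v_i$ and every fibre of $N$ is generated under $A$ by the fibre of $e_0N$. The last condition is stability in the sense of King~\cite{King} for a parameter $\theta$ with $\theta_i>0$ for $i\neq0$. The multigraded linear series $\cM(E)$ is the scheme representing the functor of isomorphism classes of families. We write $T=\bigoplus_iT_i$ for the universal family.

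\begin{lemma}
\label{lem:grass}
The scheme $\cM(E)$ is a closed subscheme of the Grassmannian $\Gr_X(P,r)$ of locally free rank $r$ quotients of $P$, and $T$ is the restriction of the universal quotient.
\end{lemma}
\begin{proof}
Let $N$ be a family on $S$. The action of $R$ on $e_0N=\cO_S$ makes $S$ an $X$-scheme. Since $R$ is central in $A$, the rule $p\mapsto p\cdot1$ defines an $A$-linear map $P\otimes_R\cO_S\to N$, and this map is surjective because it is so on fibres. Conversely, let $N$ be a locally free quotient of $P\otimes_R\cO_S$ on an $X$-scheme $S$, such that the kernel $K$ is $A$-invariant and $\rk e_iN=v_i$ for all $i$. The surjection of line bundles $\cO_S=e_0P\otimes_R\cO_S\to e_0N$ is an isomorphism, so $N$ is a family. These constructions are mutually inverse.

Invariance of $K$ means that for each $a\in A$ the composite $K\xrightarrow{a}P\otimes_R\cO_S\to N$ is zero. Since $N$ is locally free, the formation of $K$ commutes with base change and this is a closed condition. On the locus where it holds, the rank conditions are open and closed.
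\end{proof}

\begin{corollary}
\label{cor:image}
The scheme $\cM(E)$ is projective over $X$, and $\det T$ is very ample over $X$. There is an $X$-morphism $f\colon Y\to\cM(E)$ with $f^*T_i=E_i$ for all $i$. Its image is isomorphic to the image of the morphism $Y\to\mathbb{P}_X(\bigwedge^rP)$ given by the linear system $\bigwedge^rP\to\Gamma(Y,L)$, where $L:=\det E=\bigotimes_i\det E_i$.
\end{corollary}
\begin{proof}
The evaluation map $P\otimes_R\cO_Y\to E$ is surjective and $A$-linear, so it defines $f$. The other assertions follow by composing with the Pl\"ucker embedding of $\Gr_X(P,r)$.
\end{proof}

Let $q\colon P\to\Gamma(T)$ be the map $p\mapsto p\cdot 1$. For $s=(s_1,\dots,s_r)\in P^{\oplus r}$, let $\cM_s\subseteq\cM(E)$ be the open subscheme on which $q(s_1),\dots,q(s_r)$ form a basis of $T$. It is closed in the corresponding standard chart of the Grassmannian. Therefore $\cM_s$ is affine, and its coordinate ring is generated as an $R$-algebra by the coefficients $c_j(p)$ in the expansions
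\begin{equation}
\label{eqn:coeffs}
q(p)=\sum_{1\leq j\leq r}c_j(p)\,q(s_j),\qquad p\in P.
\end{equation}
The preimage $Y_s:=f^{-1}(\cM_s)$ is the locus where $s_1,\dots,s_r$ form a basis of $E$.

The following example is not needed later. It shows that the linear system in Corollary~\ref{cor:image} cannot always be replaced by the complete linear series of some power of $L$.

\begin{example}
\label{exa:genus2}
On a smooth projective curve $Y$ of genus two, choose non-isomorphic line bundles $E_1,E_2$ of degree three, neither of the form $\omega_Y(y)$. Each is globally generated with $h^0(E_i)=2$, and there are no nonzero maps from either to the other or to $\cO_Y$. Hence $\cM(E)=\mathbb{P}^1\times\mathbb{P}^1$. Since $\deg E_1=\deg E_2$, the image of $f$ has bidegree $(a,a)$ for some $a$, so its arithmetic genus is $(a-1)^2\neq2$. However, $L^{\otimes j}$ has degree $6j$ and is very ample for every $j>0$, so its complete linear series has image isomorphic to $Y$.
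\end{example}

\section{Extending homomorphisms to sections with poles}
\label{sec:extension}
In this section we prove Theorem~\ref{thm:stein}. We keep the notation above, and assume in addition that $Y$ is an integral surface, that $Y\to X$ is birational and that $H^1(Y,E^\vee)=0$.

The morphism $Y\to X$ contracts finitely many curves, which we call \emph{exceptional}. Its fibres have dimension at most one and $X$ is affine, so $H^2(Y,-)$ vanishes on coherent sheaves \cite[III.11.2]{Har}. Thus $H^1$ vanishes on every coherent quotient of a finite sum of copies of $E^\vee$. Since $\cO_Y$ is a summand of $E^\vee$, we obtain the standard vanishing (compare \cite[Lemma~2.2]{Ueh})
\begin{equation}
\label{eqn:vanishing}
H^1(Y,F\otimes E^\vee)=0=H^1(Y,F)\quad\text{for every globally generated coherent sheaf }F.
\end{equation}

\begin{definition}
Regard $s\in P^{\oplus r}$ as a map $s\colon\cO_Y^{\oplus r}\to E$. We call $s$ \emph{good} if:
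\begin{enumerate}
\item[\one] $\det s$ is nonzero and its divisor of zeros contains no exceptional curve; and
\item[\two] $s$ has rank at least $r-1$ at every closed point of $Y$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:cover}
The charts $\cM_s$ with $s$ good cover $\cM(E)$.
\end{lemma}
\begin{proof}
It suffices to cover each closed point $x\in\cM(E)$. Let $V\subseteq P$ be a finite-dimensional subspace that generates $P$ over $R$. It surjects onto the fibre $T_x$, and onto the fibre $E_y$ at each closed point $y\in Y$. Fix a nonempty finite set of closed points of $Y$ that meets every exceptional curve. A general $s\in V^{\oplus r}$ gives a basis of $T_x$ and a basis of $E_y$ at each of the fixed points, so $x\in\cM_s$ and \one\ holds.

The square matrices of corank at least two form a subset of codimension four, or the empty set if $r=1$. Hence the pairs $(y,s)\in Y\times V^{\oplus r}$ at which \two\ fails form a closed set of dimension at most $2+\dim V^{\oplus r}-4$. Its projection to $V^{\oplus r}$ is not dense, so a general $s$ also satisfies \two.
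\end{proof}

The next result is the heart of the proof. Note that each $s_j\in P=Ae_0$ acts on any $A$-module.

\begin{proposition}
\label{prop:extension}
Let $s$ be good, and let $N$ be an $A$-module such that the map
\begin{equation}
\label{eqn:basis}
(e_0N)^{\oplus r}\longrightarrow N,\qquad(n_1,\dots,n_r)\longmapsto s_1n_1+\dots+s_rn_r
\end{equation}
is bijective. Then every $A$-linear map $\Gamma(Y,E)\to N$ extends uniquely to an $A$-linear map $\Gamma(Y_s,E)\to N$.
\end{proposition}
\begin{proof}
Let $D$ be the divisor of $\det s$, so $Y_s=Y\setminus D$. By condition \one, the proper morphism $D\to X$ has finite fibres. It is therefore finite, and $D$ is affine. Define a sheaf $Q$ by
\[
0\longrightarrow E^\vee\xrightarrow{\;s^\vee\;}\cO_Y^{\oplus r}\longrightarrow Q\longrightarrow0.
\]
By condition \two, the matrix of $s$ in suitable local bases is $\operatorname{diag}(1,\dots,1,d)$, where $d$ is a local equation for $D$. Thus $Q$ is a line bundle on the scheme $D$.

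Apply the functor $\Gamma(Y,E\otimes-)$, which takes values in $A$-modules. Since $H^1(Y,E\otimes E^\vee)=0$ by \eqref{eqn:vanishing}, the result is a projective resolution
\begin{equation}
\label{eqn:resolution}
0\longrightarrow A\longrightarrow P^{\oplus r}\longrightarrow\Gamma(Y,E\otimes Q)\longrightarrow0
\end{equation}
whose first map is $a\mapsto(as_1,\dots,as_r)$. As $\Hom_A(P,N)=e_0N$, the functor $\Hom_A(-,N)$ turns this map into the bijection \eqref{eqn:basis}. It follows that
\begin{equation}
\label{eqn:perp}
\Hom_A\big(\Gamma(Y,E\otimes F),N\big)=0=\Ext^1_A\big(\Gamma(Y,E\otimes F),N\big)
\end{equation}
for $F=Q$. Now let $F$ be any line bundle on $D$. Since $D$ is affine, $F\otimes Q^{-1}$ is a direct summand of a trivial bundle, so $F$ is a direct summand of a finite sum of copies of $Q$. Hence \eqref{eqn:perp} holds for $F$ as well.

Finally, $\Gamma(Y_s,E)$ is the increasing union of the $A$-modules $P_m:=\Gamma(Y,E(mD))$ for $m\geq0$. Since $\cO_Y(D)\cong\det E$, each $E(mD)$ is globally generated, so \eqref{eqn:vanishing} gives an exact sequence
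\begin{equation}
\label{eqn:poles}
0\longrightarrow P_m\longrightarrow P_{m+1}\longrightarrow\Gamma\big(Y,E\otimes\cO_D((m+1)D)\big)\longrightarrow0.
\end{equation}
By \eqref{eqn:perp}, every $A$-linear map $P_m\to N$ extends uniquely to $P_{m+1}$. Starting from $P_0=\Gamma(Y,E)$ and passing to the union gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
Let $s$ be good, and put $B:=\Gamma(\cM_s,\cO_{\cM(E)})$ and $B':=\Gamma(Y_s,\cO_Y)$. Since $\cM_s$ is affine, Lemma~\ref{lem:cover} reduces us to proving that $f^*\colon B\to B'$ is an isomorphism.

The $A$-module $N:=\Gamma(\cM_s,T)$ has $e_0N=B$, and it is free over $B$ with basis $q(s_1),\dots,q(s_r)$. This says that \eqref{eqn:basis} is bijective. By Proposition~\ref{prop:extension}, restriction is an isomorphism of $B$-modules
\[
\Hom_A\big(\Gamma(Y_s,E),N\big)\cong\Hom_A(P,N)=e_0N=B.
\]
The left-hand side is therefore free of rank one over $B$, generated by the extension $\widetilde q$ of $q$. Multiplication by $b\in B'$ is an $A$-linear endomorphism of $\Gamma(Y_s,E)$, so there is a unique $\psi(b)\in B$ such that
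\[
\widetilde q(bp)=\psi(b)\,\widetilde q(p)\quad\text{for all }p\in\Gamma(Y_s,E).
\]
Uniqueness shows that $\psi\colon B'\to B$ is a ring homomorphism, and it is $R$-linear because $q$ is.

For $p\in P$, write $p=\sum_jb_js_j$ on $Y_s$ with $b_j\in B'$. Applying $\widetilde q$ and comparing with \eqref{eqn:coeffs} gives $c_j(p)=\psi(b_j)$. These elements generate $B$ over $R$, so $\psi$ is surjective. On the other hand, $B'$ lies in the fraction field of $R$ because $Y\to X$ is birational. The only $R$-algebra endomorphism of $B'$ is then the identity, so $f^*\circ\psi=\mathrm{id}$. Thus $\psi$ is bijective with inverse $f^*$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:stein} and the projection formula, $\Gamma(Y,L^{\otimes j})=\Gamma(\cM(E),(\det T)^{\otimes j})$. Under the hypotheses of this section, then, $\cM(E)$ is both the image of $f$ and the image of $Y$ under the complete linear series of $L^{\otimes j}$ for every $j>0$.
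\end{remark}

\section{Partial resolutions from the reconstruction algebra}
\label{sec:McKay}
We now return to a finite subgroup $G\subset\GL(2,\kk)$ without pseudo-reflections, and we let $\pi\colon Y\to X=\mathbb{A}^2_\kk/G$ be the minimal resolution. We use two facts.
\begin{enumerate}
\item (Ishii~\cite{Ish}) The $G$-Hilbert scheme is isomorphic to $Y$, and its tautological bundle $E_\rho$ is the quotient of $\pi^*(\kk[x,y]\otimes\rho^\vee)^G$ by its torsion. In particular, each $E_\rho$ is globally generated and $E_{\rho_0}=\cO_Y$.
\item (Wunram~\cite{Wun}; see also \cite[Section~2]{IU}) The trivial representation is special, and there is a bijection $\rho\mapsto\ell_\rho$ from $\Spe(G)\setminus\{\rho_0\}$ to the set of exceptional curves such that $\deg(E_\rho\vert_{\ell_\sigma})=\delta_{\rho\sigma}$.
\end{enumerate}
The references work over $\mathbb{C}$. Both facts carry over to $\kk$, since all the data are defined over $\overline{\mathbb{Q}}$.

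\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h\colon Y\to Y'$ be the given morphism over $X$. It is projective and birational and $Y'$ is normal, so $h_*\cO_Y=\cO_{Y'}$. Let $C$ consist of $\rho_0$ and those nontrivial special $\rho$ for which $h$ does not contract $\ell_\rho$. The bundle $E_C$ is globally generated, and $H^1(Y,E_C^\vee)=0$ by the definition of special. Theorem~\ref{thm:stein} therefore shows that the universal morphism $f\colon Y\to\cM(E_C)$ satisfies $f_*\cO_Y=\cO_{\cM(E_C)}$.

The ample bundle $\det T$ pulls back to $\det E_C$, which has degree one on $\ell_\rho$ if $\rho\in C$ and degree zero otherwise. Thus $f$ and $h$ contract the same curves. Both have connected fibres \cite[III.11.3]{Har}, so a closed fibre of either is a point or a connected component of the union of these curves. Hence $f$ and $h$ have the same closed fibres as sets.

We finish with the usual rigidity argument. Let $Z\subseteq Y'\times_X\cM(E_C)$ be the image of $(h,f)$ with its reduced structure. The projection $g\colon Z\to Y'$ is proper and injective on closed points, so it is finite. The composite $\cO_{Y'}\to g_*\cO_Z\hookrightarrow h_*\cO_Y$ is an isomorphism, so $g_*\cO_Z=\cO_{Y'}$ and $g$ is an isomorphism. The same reasoning applies to the other projection. We obtain an isomorphism $Y'\cong\cM(E_C)$ that identifies $h$ with $f$, which proves \two. When $h$ is the identity we have $C=\Spe(G)$, and this gives \one.
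\end{proof}

The vanishing that defines special representations cannot be omitted.

\begin{example}
For the group of type $\frac13(1,1)$, the surface $Y$ is the total space of $\cO_{\mathbb{P}^1}(-3)$. The tautological bundles are the pullbacks $\cO_Y$, $\cO_Y(1)$ and $\cO_Y(2)$ from $\mathbb{P}^1$, and only the first two are special. Theorem~\ref{thm:main} gives $\cM(\cO_Y\oplus\cO_Y(1))\cong Y$.

Take instead $E=\cO_Y\oplus\cO_Y(2)$, and let $\mathfrak m\subset R$ be the ideal of the singular point. Then $P/\mathfrak mP=\kk\oplus\langle x^2,xy,y^2\rangle$. We have $\End_Y(\cO_Y(2))=R$, and every map $\cO_Y(2)\to\cO_Y$ vanishes on the exceptional curve, so every subspace of $\langle x^2,xy,y^2\rangle$ is $A$-invariant. By the description in the proof of Lemma~\ref{lem:grass}, the fibre of $\cM(E)$ over the singular point is $\mathbb{P}^2$. In particular, $f$ is not surjective.
\end{example}

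\end{document}
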